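\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathfrak M}
\newcommand{\A}{\mathfrak A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\cw}{\curlywedge}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Balayage of general measures to arbitrary sets]{Balayage of general measures to arbitrary subsets of a locally compact space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 31C15}
\keywords{Inner and outer balayage, measures of infinite energy, perfect kernel, domination principle, lower envelope principle}

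\begin{document}

\begin{abstract}
Let $\ka$ be a perfect kernel satisfying the domination principle on an arbitrary locally compact space $X$. We prove that inner and outer balayage to an arbitrary set exist for every positive Radon measure that has a nearly everywhere finite potential and charges no compact set of capacity zero. Neither the given nor the swept measure need have finite energy. We then determine the kernels for which every Dirac measure and every measure with nearly everywhere finite potential has a unique inner (outer) balayage to every set. They are exactly the non-degenerate kernels for which the minimum of two potentials of finite energy is a potential. Examples show that without the last condition either existence or uniqueness may fail. The results extend theorems of B.~Fuglede and N.~Zorii.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We study the sweeping of a positive Radon measure $\omega$ onto a subset $A$ of a locally compact Hausdorff space $X$. Potentials $\ka\omega:=\int\ka(\cdot,y)\,d\omega(y)$ are formed with a symmetric, lower semicontinuous (l.s.c.) kernel $\ka:X\times X\to[0,\infty]$. The energy, consistency, and domination principles are assumed throughout; see Sect.~\ref{s2} for the terminology.

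Under these hypotheses, Zorii proved that a measure of \emph{finite energy} has an inner balayage to every set \cite[Theorem~4.3]{Z1}. She obtained an outer balayage when $A$ is \emph{Borel} and $X$ is \emph{perfectly normal and $\sigma$-compact} \cite[Theorem~9.4]{Z1}. Fuglede had treated outer balayage to quasiclosed sets and, for second-countable $X$, to arbitrary sets \cite[Theorems~4.12, 4.15]{F2}.

Certain $\omega$ of infinite energy are admitted in \cite{F2,Z3,Z4}. In \cite{Z4}, where inner balayage to arbitrary $A$ is constructed, the kernel must also obey Ugaheri's maximum principle, $\omega$ must be bounded, and $\ka\omega$ must be bounded on $A$ and continuous on its compact subsets. In all these papers \emph{the swept measure has finite energy}. Cartan's Newtonian theory \cite{Ca} has no such limitation, which raises the following question.

\begin{problem}\label{prob}
Let $X$ and $A\subset X$ be arbitrary, and let $\ka\omega$ be finite nearly everywhere. Do the inner and the outer balayage of $\omega$ to $A$ exist, and are they unique?
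\end{problem}

We first show that for $\omega$ of finite energy, all the assumptions on $X$ and $A$ in the theory of outer balayage can be removed (Theorem~\ref{T1}). Next, with no additional hypothesis on the kernel, both balayages exist whenever $\omega$ charges no compact set of capacity zero, and they are unique among such measures (Theorem~\ref{T2}).

In full generality the answer to Problem~\ref{prob} is negative, even for continuous kernels that are finite off the diagonal and satisfy Frostman's maximum principle (Sect.~\ref{s8}). Our main result, Theorem~\ref{T3}, identifies the missing hypothesis. \emph{The answer is affirmative for all the above $\omega$ and all Dirac measures if and only if $\ka$ is non-degenerate and the minimum of any two potentials of finite energy is again a potential.}

This condition holds whenever potentials of signed measures of finite energy are dense among the continuous functions of compact support (Corollary~\ref{C}), a property assumed for other purposes in \cite{Z2,Z4,Z5}. The finiteness assumption on $\ka\omega$ cannot be relaxed (Remark~\ref{R}).

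The proofs rest on splitting the expected swept potential into two parts (Sect.~\ref{s5}). One is the potential of a measure that charges no compact set of capacity zero; the other turns out to be the potential of a part of $\omega$ itself.

\section{Basic facts of potential theory}\label{s2}

Our general reference is \cite{F1}. Let $\M^+$ be the cone of positive Radon measures on $X$, and $C_0$ the space of continuous functions of compact support. We write $S(\mu)$ for the support of $\mu$ and $\eps_x$ for the Dirac measure at $x$. Measures in $\M^+$ are regarded as Borel measures, inner regular with respect to compact sets, so that `a.e.' is Bourbaki's `locally a.e.'. Monotone convergence is valid for upward directed families of positive l.s.c.\ functions. Potentials are l.s.c., the map $\mu\mapsto\ka\mu(x)$ is vaguely l.s.c.\ on $\M^+$, and
\[\ka(\mu,\nu):=\int\ka\mu\,d\nu=\int\ka\nu\,d\mu .\]

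The \emph{energy principle} says that a nonzero signed measure has strictly positive energy $\ka(\mu,\mu)$ whenever this is defined. The signed measures of finite energy then form a pre-Hilbert space $\E$ with the norm $\|\mu\|:=\ka(\mu,\mu)^{1/2}$, which defines the \emph{strong} topology. Given this, \emph{consistency} means that $\E^+:=\E\cap\M^+$ is strongly complete and that strong convergence in $\E^+$ implies vague convergence; the kernel is then called \emph{perfect}. Since $\ka(x,x)>0$, each point has an open neighborhood $V$ with
\begin{equation}\label{V}\inf_{V\times V}\ka>0.\end{equation}
In particular, $\ka\mu>0$ on $S(\mu)$ for $\mu\in\M^+$.

As in \cite{Z1}, the \emph{domination principle} says that for $\mu,\nu\in\E^+$, the inequality $\ka\mu\le\ka\nu$ holds on $X$ once it holds $\mu$-a.e.\footnote{It does not matter whether `a.e.' is read locally here: restrict $\mu$ to compact sets.} If this is true for all $\mu\in\E^+$ and $\nu\in\M^+$, as is assumed in \cite{Z4,Z5}, we speak of the \emph{full} domination principle. Replacing $\ka\nu$ by $1$ gives \emph{Frostman's maximum principle}. The last two principles are assumed only where stated.

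Let $\E^+_A$ consist of the $\lambda\in\E^+$ concentrated on $A$, and let $\E'_A$ be its strong closure. The \emph{inner capacity} $c_*(A)$ is the reciprocal of $\inf\{\|\lambda\|^2:\lambda\in\E^+_A,\ \lambda(X)=1\}$, and the \emph{outer capacity} $c^*(A)$ is the infimum of $c_*(D)$ over open $D\supset A$. For open or compact sets they agree and are denoted by $c$. Compact sets have finite capacity, $c^*$ is countably subadditive, and so is $c_*$ on Borel sets \cite[Sections~2.3, 2.5]{F1}.

A property holds \emph{nearly everywhere} (n.e.), resp.\ \emph{quasi-everywhere} (q.e.), if the exceptional set $E$ has $c_*(E)=0$, resp.\ $c^*(E)=0$. It holds \emph{locally q.e.} if $c^*(E\cap K)=0$ for every compact $K$; for $\sigma$-compact $X$ this is the same as q.e.

We have $c_*(E)=0$ if and only if no compact subset of $E$ carries a nonzero $\lambda\in\E^+$. Hence countably many relations between Borel functions, each valid n.e.\ on an arbitrary set $A$, hold simultaneously n.e.\ on $A$. Also, for Borel $f,g\ge0$,
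\begin{equation}\label{test}
f\le g\text{ n.e.}\iff\int f\,d\lambda\le\int g\,d\lambda\text{ for all }\lambda\in\E^+.
\end{equation}
Here it suffices to use those $\lambda$ that integrate a prescribed n.e.\ finite Borel function. By (\ref{test}), if each member of an upward directed family of potentials is ${}\le g$ n.e., then so is its supremum.

For $\lambda,\mu,\nu\in\E^+$, Borel $E$, and $t>0$, the definition of $c_*$ and the Cauchy--Schwarz inequality show that $\ka\mu<\infty$ n.e.\ and
\begin{equation}\label{cap}
\lambda(E)\le c_*(E)^{1/2}\|\lambda\|,\qquad c_*(\{\ka\mu>\ka\nu+t\})\le t^{-2}\|\mu-\nu\|^2.
\end{equation}
If $\ka\mu\le\ka\nu$ n.e., then this holds everywhere by domination, and $\|\mu\|^2\le\ka(\mu,\nu)$, whence
\begin{equation}\label{mon}\|\nu-\mu\|^2\le\|\nu\|^2-\|\mu\|^2.\end{equation}
Thus two measures in $\E^+$ whose potentials agree n.e.\ are equal, and a norm-bounded net in $\E^+$ with increasing potentials converges strongly and vaguely.

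\begin{theorem}[{Zorii \cite[Theorem~4.3]{Z1}}]\label{TZ}
For $\mu\in\E^+$ and $A\subset X$, the orthogonal projection $\mu^A$ of $\mu$ onto $\E'_A$ satisfies $\ka\mu^A=\ka\mu$ n.e.\ on $A$. Moreover, $\ka\mu^A\le\ka\nu$ on $X$ for every $\nu\in\E^+$ with $\ka\nu\ge\ka\mu$ n.e.\ on $A$.
\end{theorem}

Integrating against measures in $\E^+_A$ and passing to the closure, we get
\begin{equation}\label{orth}\ka(\mu-\mu^A,\nu)=0\quad\text{for all }\nu\in\E'_A.\end{equation}

\section{Preliminaries}\label{s3}

\subsection{Exceptional sets} The next two lemmas are essentially due to Fuglede \cite[Section~3]{F2}. We prove them in the form needed.

\begin{lemma}\label{Lapp}
For $\theta\in\E^+$ and $\delta>0$, there is $\varphi\in C_0$ with $0\le\varphi\le\ka\theta$ and
\[\int(\ka\theta-\varphi)\,d\lambda\le\delta\|\lambda\|\quad\text{for all }\lambda\in\E^+.\]
\end{lemma}

\begin{proof}
Otherwise the sets $\{\lambda\in\E^+:\|\lambda\|\le1,\ \ka(\theta,\lambda)-\lambda(\varphi)\ge\delta\}$, where $\varphi\in C_0$ and $0\le\varphi\le\ka\theta$, form a downward directed family of nonempty sets. They are convex, bounded, and, by consistency, strongly complete. Hence they are weakly compact in the Hilbert completion of $\E$, and have a common point $\lambda$. This contradicts $\sup_\varphi\lambda(\varphi)=\ka(\theta,\lambda)$.
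\end{proof}

\begin{lemma}\label{Lq}
Let $f\ge0$ be l.s.c., $\theta\in\E^+$, $t>0$, and $E\subset X$.
\begin{itemize}
\item[\rm(a)] $c^*(\{f>\ka\theta+2t\})\le c_*(\{f>\ka\theta+t\})$.
\item[\rm(b)] Each of $f\le\ka\theta$ and $f\ge\ka\theta$ holds q.e.\ on $X$ once it holds n.e.\ on $X$.
\item[\rm(c)] $c^*(E\cap K)=0$ for all compact $K$ if and only if $c^*(E\cap\{\ka\lambda>0\})=0$ for all $\lambda\in\E^+$.
\end{itemize}
\end{lemma}

\begin{proof}
With $\varphi$ as in Lemma~\ref{Lapp}, the open set $G:=\{\ka\theta>\varphi+t\}$ has $c(G)\le(\delta/t)^2$, which can be made arbitrarily small. Now (a) follows from
\[\{f>\ka\theta+2t\}\subset\{f>\varphi+2t\}\subset\{f>\ka\theta+t\}\cup G,\]
the middle set being open. This also gives the first case of (b). In the second case, $\{\ka\theta>f+2t\}\subset\{\varphi\ge f+t\}\cup G$, and $\{\varphi\ge f+t\}$ is a compact subset of $\{\ka\theta>f\}$, hence of capacity zero.

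The `only if' part of (c) follows from $\{\ka\theta>t\}\subset\operatorname{supp}\varphi\cup G$. For the converse, cover $K$ by finitely many sets $V$ as in (\ref{V}). Either $c(V)=0$, or there is a nonzero $\lambda\in\E^+_V$, and then $V\subset\{\ka\lambda>0\}$.
\end{proof}

\subsection{Excessive functions} Consider two properties of a Borel function $u:X\to[0,\infty]$, where $\mu,\lambda,\lambda'$ range over $\E^+$:
\begin{itemize}
\item[(D)] if $\ka\mu\le u$ $\mu$-a.e., then $\ka\mu\le u$ n.e.;
\item[(M)] if $\ka\lambda\le\ka\lambda'$ on $X$, then $\int u\,d\lambda\le\int u\,d\lambda'$.
\end{itemize}
By symmetry, every potential $\ka\omega$, $\omega\in\M^+$, satisfies (M). So does the supremum of an upward directed family of potentials.

For any Borel $u\ge0$ and $\mu,\lambda\in\E^+$,
\begin{equation}\label{dual}
\ka\mu\le u\ \ \mu\text{-a.e.}\ \Longrightarrow\ \ka(\mu,\lambda)\le\sup_{C\text{ compact}}\int u\,d\lambda^C.
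\end{equation}
Indeed, for compact $C\subset\{\ka\mu\le u\}$ we have $\ka(\mu|_C,\lambda)=\ka(\mu|_C,\lambda^C)\le\int u\,d\lambda^C$, by (\ref{orth}) and $S(\lambda^C)\subset C$. In view of (\ref{test}), it follows that (M) implies (D).

Let $\Sc$ be the class of n.e.\ finite Borel functions $u\ge0$ with property (D); we call them \emph{excessive}. \emph{Functions in $\Sc$ that agree n.e.\ are identified, and relations involving them are understood n.e.\ unless stated otherwise.}

\begin{lemma}\label{LR}
Let $g$ be a Borel function, defined and finite n.e. There is a net $(\sigma_K)\subset\E^+$ with increasing potentials such that $\ka\sigma_K=g$ $\sigma_K$-a.e., while
\[Rg:=\sup_K\ka\sigma_K\ge g\quad\text{n.e.}\]
If $u\in\Sc$ and $u\ge g$, then $Rg\le u$.
\end{lemma}

\begin{proof}
Let $K$ range over the upward directed family of compact sets on which $g$ has a finite continuous restriction. The functional $\|\sigma\|^2-2\int g\,d\sigma$ on $\E^+_K$ has vaguely compact sublevel sets, by (\ref{cap}) and the lower semicontinuity of energy. Let $\sigma_K$ minimize it. Then $\int(\ka\sigma_K-g)\,d\lambda\ge0$ for all $\lambda\in\E^+_K$, with equality for $\lambda=\sigma_K$. Thus $\ka\sigma_K\ge g$ n.e.\ on $K$, with equality $\sigma_K$-a.e. The potentials increase by domination, and $Rg\ge g$ n.e.\ by Lusin's theorem. The last claim follows by applying (D) to each $\sigma_K$.
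\end{proof}

For $u\in\Sc$ we get $Ru=u$, so that $u$ satisfies (M). Consequently, $\Sc$ is a convex cone, by (M), and it is stable under minima, by (D). Moreover,
\begin{equation}\label{her}
u\in\Sc,\ \theta\in\E^+,\ u\le\ka\theta\ \Longrightarrow\ u=\ka\sigma\text{ for some }\sigma\in\E^+.
\end{equation}
In fact, the net $(\sigma_K)$ associated with $u$ is then bounded by (\ref{mon}), and its strong limit $\sigma$ has $\ka(\sigma,\lambda)=\int u\,d\lambda$ for all $\lambda\in\E^+$.

By (\ref{her}) and Lemma~\ref{Lq}(b), for any $\omega\in\M^+$ and $\theta\in\E^+$ there is a unique measure $\omega\cw\theta\in\E^+$ with
\begin{equation}\label{min}
\ka(\omega\cw\theta)=\min(\ka\omega,\ka\theta)\quad\text{q.e.\ on }X.
\end{equation}
For $\mu,\nu\in\E^+$, domination gives $\ka(\mu\cw\nu)\le\min(\ka\mu,\ka\nu)$ everywhere. Finally, for $\omega,\nu\in\M^+$,
\begin{equation}\label{neqe}
\ka\omega\le\ka\nu\text{ n.e.}\ \Longrightarrow\ \ka\omega\le\ka\nu\text{ locally q.e.}
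\end{equation}
Indeed, $\min(\ka\omega,n\ka\theta)=\ka(\omega\cw n\theta)\le\ka\nu$ q.e.\ for every $\theta\in\E^+$, by Lemma~\ref{Lq}(b). Let $n\to\infty$ and use Lemma~\ref{Lq}(c).

\section{Inner and outer balayage}\label{s4}

\emph{In all that follows, both $X$ and $A\subset X$ are arbitrary.} The results of this section are proved in Sects.~\ref{s6} and~\ref{s7}.

\subsection{Outer balayage of measures of finite energy} For $\mu\in\E^+$, put
\[\Lambda^*_{A,\mu}:=\{\nu\in\E^+:\ka\nu\ge\ka\mu\text{ q.e.\ on }A\},\qquad\E^*_A:=\bigcap_{D\supset A,\ D\text{ open}}\E'_D.\]

\begin{theorem}\label{T1}
For every $\mu\in\E^+$, there is a unique $\mu^{*A}\in\Lambda^*_{A,\mu}$ such that
\[\ka\mu^{*A}=\min_{\nu\in\Lambda^*_{A,\mu}}\ka\nu\quad\text{everywhere on }X.\]
It satisfies $\ka\mu^{*A}\le\ka\mu$ on $X$, with equality q.e.\ on $A$ and $\mu^{*A}$-a.e. It is the strong and vague limit of $\mu^D$ as the open set $D\supset A$ decreases. It is also the orthogonal projection of $\mu$ onto $\E^*_A$, and the only measure in $\E^*_A$ whose potential equals $\ka\mu$ q.e.\ on $A$.
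\end{theorem}

Thus $\mu^{*A}$ is the outer balayage in the sense of \cite[Definition~9.1]{Z1}.

\subsection{Existence of balayage for measures of infinite energy} We use Cartan's definition \cite[Section~18]{Ca}. It is also that of \cite{Z4}, except that the swept measure is no longer required to lie in $\E'_A$.

\begin{definition}\label{Dbal}
A measure $\xi\in\M^+$ is an \emph{inner}, resp.\ \emph{outer}, \emph{balayage} of $\omega\in\M^+$ to $A$ if for all $\lambda\in\E^+$,
\[\ka(\xi,\lambda)=\ka(\omega,\lambda^A),\quad\text{resp.}\quad\ka(\xi,\lambda)=\ka(\omega,\lambda^{*A}).\]
\end{definition}

Call $\omega\in\M^+$ \emph{admissible}, and write $\omega\in\A$, if $\ka\omega<\infty$ n.e. Let $\A_c$ consist of the admissible measures that vanish on all compact sets of capacity zero. Let $\A_\ell$ consist of the admissible $\omega$ such that for all $\mu,\nu\in\E^+$,
\begin{equation}\label{ell}\ka(\mu\cw\nu)=\min(\ka\mu,\ka\nu)\quad\omega\text{-a.e.}\end{equation}
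By (\ref{min}), $\E^+\subset\A_c\subset\A_\ell\subset\A$. Each $\alpha\in\A_c$ has $\ka\alpha<\infty$ $\alpha$-a.e., and therefore
\begin{equation}\label{exh}\alpha|_K\in\E^+\quad\text{and}\quad\alpha|_K\uparrow\alpha\end{equation}
as $K$ runs through the compact sets on which $\ka\alpha$ is bounded.

We treat the two kinds of balayage together. Let $\Gamma$ denote the class of all $\nu\in\M^+$ such that $\ka\nu\ge\ka\omega$ holds n.e.\ on $A$ in the inner case, and locally q.e.\ on $A$ in the outer case. Note that $\omega\in\Gamma$.

\begin{theorem}\label{T2}
For any $\omega\in\M^+$, the following hold for inner as well as for outer balayage to $A$.
\begin{itemize}
\item[\rm(a)] Every balayage $\xi$ of $\omega$ belongs to $\Gamma$, and $\ka\xi\le\ka\nu$ locally q.e.\ on $X$ for each $\nu\in\Gamma$. In particular, $\ka\xi=\ka\omega$ n.e., resp.\ locally q.e., on $A$.
\item[\rm(b)] If $\eta\in\Gamma\cap\A_\ell$, then $\omega$ has a balayage of the form
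\[\xi=\alpha+\eta',\qquad\alpha\in\A_c,\quad S(\alpha)\subset\overline A,\quad0\le\eta'\le\eta.\]
Under Frostman's maximum principle, $\xi(X)\le\eta(X)$.
\item[\rm(c)] $\omega$ has a balayage $\xi\in\A_c$ if and only if $\Gamma\cap\A_c\ne\varnothing$, thus in particular if $\omega\in\A_c$. Such a $\xi$ is unique, $S(\xi)\subset\overline A$, and
\[\ka\xi=\min_{\nu\in\Gamma\cap\A_c}\ka\nu\quad\text{everywhere on }X.\]
\end{itemize}
\end{theorem}

For $\omega\in\E^+$, the measure in (c) is $\omega^A$, resp.\ $\omega^{*A}$; see (\ref{sym}) below.

\subsection{Kernels for which all admissible measures can be swept} Write $k_x:=\ka\eps_x=\ka(\cdot,x)$.

\begin{definition}
The kernel is \emph{non-degenerate} if each $k_x$ is finite n.e., no $k_x$ vanishes n.e., and $k_x$, $k_y$ are not proportional n.e.\ when $x\ne y$. It satisfies the \emph{lower envelope principle} if for any $\mu,\nu\in\E^+$, the function $\min(\ka\mu,\ka\nu)$ coincides \emph{everywhere} with the potential of a measure in $\E^+$ (necessarily $\mu\cw\nu$).
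\end{definition}

\begin{theorem}\label{T3}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] Every Dirac measure and every admissible measure has exactly one inner balayage to every subset of $X$.
\item[\rm(ii)] The same is true for outer balayage.
\item[\rm(iii)] $\ka$ is non-degenerate and satisfies the lower envelope principle.
\end{itemize}
If these conditions and the full domination principle hold, then the inner, resp.\ outer, balayage $\xi$ of $\omega\in\A$ to $A$ satisfies
\begin{equation}\label{every}\ka\xi=\min_{\nu\in\Gamma\cap\A}\ka\nu\le\ka\omega\quad\text{everywhere on }X.\end{equation}
\end{theorem}

Let $C_0^\circ$ be the set of those $\varphi\in C_0$ that equal $\ka\lambda:=\ka\lambda^+-\ka\lambda^-$ everywhere, both terms being finite, for some $\lambda\in\E$.

\begin{corollary}\label{C}
If $C_0^\circ$ is dense in $C_0$ in the inductive limit topology, then {\rm(i)--(iii)} hold, and both balayages of any $\omega\in\A$ to $A$ are supported by $\overline A$.
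\end{corollary}

\begin{remark}\label{R}
The balayages of $\omega$ to $X$, of either kind, are the measures $\xi$ with $\ka\xi=\ka\omega$ n.e. If $\omega\notin\A$, some nonzero $\theta\in\E^+$ is carried by $\{\ka\omega=\infty\}$. Applying (D) to $n\theta$, $n\in\mathbb N$, shows that $\ka\omega=\infty$ n.e.\ on $\{\ka\theta>0\}$. Then both $\omega$ and $\omega+\theta$ are balayages of $\omega$ to $X$. So admissibility is necessary for uniqueness, whatever the kernel.
\end{remark}

\section{On the decomposition of excessive functions}\label{s5}

Write $u\prec v$ if $u\in\Sc$ and $v-u\in\Sc$; this relation is transitive. Call $w\in\Sc$ \emph{singular} if $\sigma=0$ is the only measure in $\E^+$ with $\ka\sigma\prec w$.

\begin{lemma}\label{LRiesz}
If $v,u_1,u_2\in\Sc$ and $v\le u_1+u_2$, then $v=v_1+v_2$ with $v_i\in\Sc$ and $v_i\le u_i$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{LR} to $g:=v-u_2$, and put $v_1:=Rg$. Then $g\le v_1\le\min(v,u_1)$, so that $v_1\in\Sc$, and $v_2:=v-v_1$ satisfies $0\le v_2\le u_2$. To verify (D) for $v_2$, let $\mu\in\E^+$ and $\ka\mu\le v_2$ $\mu$-a.e. By (D) for $u_2$, we have $\ka\mu\le u_2$ n.e. Hence $\ka(\mu+\sigma_K)\le u_2+g=v$ holds $\sigma_K$-a.e., while $\ka(\mu+\sigma_K)\le v_2+v_1=v$ holds $\mu$-a.e. By (D) for $v$, we get $\ka(\mu+\sigma_K)\le v$ n.e. Taking the supremum over $K$ gives $\ka\mu\le v_2$ n.e.
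\end{proof}

\begin{lemma}\label{Ldec}
Every $v\in\Sc$ can be written as $\ka\alpha+w$ with $\alpha\in\A_c$ and $w$ singular.
\end{lemma}

\begin{proof}
If $\alpha$ is a maximal element of $\{\alpha\in\A_c:\ka\alpha\prec v\}$, then $v-\ka\alpha$ is singular. By Zorn's lemma, it is enough to find an upper bound for a chain $(\alpha_i)$ in this set.

Let $V$ be open and $\ka\ge a>0$ on $V\times V$. If $c(V)=0$, then $\alpha_i(V)=0$. Otherwise there is a nonzero $\lambda\in\E^+_V$ of compact support with $\int v\,d\lambda<\infty$, and
\[a\lambda(X)\alpha_i(V)\le\ka(\alpha_i,\lambda)\le\int v\,d\lambda.\]
Hence $\alpha:=\sup\alpha_i$ is a Radon measure. It vanishes on compact sets of capacity zero, and $\ka\alpha=\sup\ka\alpha_i\le v$; so $\alpha\in\A_c$. If $\mu\in\E^+$ and $\ka\mu\le v-\ka\alpha$ $\mu$-a.e., then (D) for $v-\ka\alpha_i$ gives $\ka(\mu+\alpha_i)\le v$ n.e.\ for each $i$, whence $\ka(\mu+\alpha)\le v$ n.e. Thus $\ka\alpha\prec v$.
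\end{proof}

\begin{lemma}\label{Lsing}
Let $w$ be singular, $u\in\Sc$, and $\alpha\in\A_c$. If $w\le u+\ka\alpha$, then $w\prec u$.
\end{lemma}

\begin{proof}
We first show that $w\le u$. If $\alpha\in\E^+$, Lemma~\ref{LRiesz} and (\ref{her}) give $w=v+\ka\sigma$ with $v\in\Sc$, $v\le u$, and $\sigma\in\E^+$; here $\sigma=0$, since $w$ is singular. In general, this yields $w\le u+\ka(\alpha-\alpha|_K)$ for $K$ as in (\ref{exh}). Integrate against $\lambda\in\E^+$ with $\ka(\alpha,\lambda)<\infty$, let $K$ increase, and apply (\ref{test}).

It remains to verify (D) for $u-w$. Given $\mu\in\E^+$, put $s:=\min(u,w+\ka\mu)\in\Sc$. By Lemma~\ref{LRiesz} and (\ref{her}), $s=v+\ka\sigma$ with $v\in\Sc$, $v\le w$, and $\sigma\in\E^+$. Since $w\le s$, the first part of the proof gives $w\le v$. Thus $v=w$, and so $\ka\sigma=\min(u-w,\ka\mu)$. If now $\ka\mu\le u-w$ $\mu$-a.e., then $\ka\mu=\ka\sigma$ $\mu$-a.e., and domination gives $\ka\mu\le\ka\sigma\le u-w$ n.e.
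\end{proof}

\begin{lemma}\label{Lpart}
If $\eta\in\A_\ell$ and $w\prec\ka\eta$, then $w=\ka\eta'$ for some measure $\eta'$ with $0\le\eta'\le\eta$.
\end{lemma}

\begin{proof}
Let $\mathcal D:=\{\lambda\in\E^+:\ka(\eta,\lambda)<\infty\}$. For $\mu,\nu\in\mathcal D$, we have $\sigma:=\mu\cw\nu\in\mathcal D$. Using (M) for $w$, then (M) for $\ka\eta-w$, and finally (\ref{ell}), we obtain
\[\int w\,d(\mu-\nu)\le\int w\,d(\mu-\sigma)\le\int\ka\eta\,d(\mu-\sigma)=\int(\ka\mu-\ka\nu)^+\,d\eta.\]
Therefore $I(\ka\mu-\ka\nu):=\int w\,d(\mu-\nu)$ is a well defined linear functional on a subspace of $L^1(\eta)$. By the Hahn--Banach theorem, it extends to $L^1(\eta)$ so that $I(h)\le\int h^+\,d\eta$ for all $h$. Then $0\le I(h)\le\int h\,d\eta$ for $h\ge0$. The restriction of $I$ to $C_0$ is thus a measure $\eta'$ with $0\le\eta'\le\eta$, and $I(h)=\int h\,d\eta'$ on $L^1(\eta)$, by the density of $C_0$. Hence $\int w\,d\lambda=\ka(\eta',\lambda)$ for all $\lambda\in\mathcal D$, and (\ref{test}) applies.
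\end{proof}

\section{Proofs of Theorems~\ref{T1} and \ref{T2}}\label{s6}

\subsection{Proof of Theorem~\ref{T1}} The class $\Lambda^*:=\Lambda^*_{A,\mu}$ is convex and contains $\mu$. It is strongly closed: if $\nu_j\in\Lambda^*$ and $\nu_j\to\nu$ in $\E^+$, then by Lemma~\ref{Lq}(a) and (\ref{cap}), for every $t>0$,
\[c^*(A\cap\{\ka\mu>\ka\nu+2t\})\le c^*(\{\ka\nu_j>\ka\nu+2t\})\le t^{-2}\|\nu_j-\nu\|^2\to0.\]
Hence $\Lambda^*$ has a unique element $\rho$ of least norm (cf.\ \cite[Theorem~3.7]{F2}). For $\nu\in\Lambda^*$, we have $\rho\cw\nu\in\Lambda^*$ by (\ref{min}), and $\|\rho\cw\nu\|\le\|\rho\|$ by (\ref{mon}). Thus $\rho=\rho\cw\nu$, and so $\ka\rho\le\ka\nu$ everywhere. This makes $\mu^{*A}:=\rho$ the measure of minimal potential, which is unique by (\ref{mon}). Taking $\nu=\mu$ gives $\ka\rho\le\ka\mu$ on $X$, with equality q.e.\ on $A$.

For open $D\supset A$, Lemma~\ref{Lq}(b) with $f:=1_D\ka\mu$ shows that $\mu^D\in\Lambda^*$. Therefore
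\begin{equation}\label{D}\|\mu^D-\rho\|^2\le\|\mu^D\|^2-\|\rho\|^2.\end{equation}
Given $\delta>0$, choose $\varphi$ for $\theta:=\mu$ by Lemma~\ref{Lapp}, and let $L:=\operatorname{supp}\varphi$. For $t>0$, choose an open set $G\supset A\cap\{\ka\rho<\ka\mu\}$ with $c(G)\le t^2$. Then $D:=G\cup\{\ka\rho>\varphi-t\}$ is open and contains $A$, and
\[\varphi\le\ka\rho+t1_L+(\max\varphi)1_G\quad\text{on }D.\]
By (\ref{cap}), for $\lambda\in\E^+_D$, and hence for $\lambda\in\E'_D$,
\[\ka(\mu,\lambda)\le\bigl(\delta+\|\rho\|+t\,c(L)^{1/2}+t\max\varphi\bigr)\|\lambda\|.\]
Taking $\lambda=\mu^D$ and using (\ref{orth}), we get $\|\mu^D\|\le\|\rho\|+2\delta$ if $t$ is small. Since $\|\mu^D\|$ decreases when $D$ does, (\ref{D}) shows that $\mu^D\to\rho$ strongly, and hence vaguely.

It follows that $\rho\in\E^*_A$ and, by (\ref{orth}), that
\begin{equation}\label{orth2}\ka(\mu-\mu^{*A},\nu)=0\quad\text{for all }\nu\in\E^*_A.\end{equation}
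So $\rho$ is the projection of $\mu$ onto $\E^*_A$, and $\nu=\rho$ gives $\ka\rho=\ka\mu$ $\rho$-a.e. Finally, if $\theta\in\E^*_A$ and $\ka\theta=\ka\mu$ q.e.\ on $A$, then $\Lambda^*_{A,\theta}=\Lambda^*$, whence $\theta=\theta^{*A}=\mu^{*A}$.\qed

\subsection{Proof of Theorem~\ref{T2}} For $\lambda\in\E^+$, let $T\lambda$ stand for $\lambda^A$, resp.\ $\lambda^{*A}$. Being a projection, $T$ is idempotent. Also $S(T\lambda)\subset\overline A$, because measures in $\E'_Q$ are supported by $\overline Q$, while the closures of the open sets $D\supset A$ intersect in $\overline A$. By (\ref{orth}), resp.\ (\ref{orth2}),
\begin{equation}\label{sym}\ka(T\lambda,\lambda')=\ka(T\lambda,T\lambda')=\ka(\lambda,T\lambda').\end{equation}
The minimality of $\ka T\lambda$ gives
\begin{equation}\label{Tmon}
\ka\lambda\le\ka\lambda'\text{ n.e.\ (resp.\ q.e.) on }A\ \Longrightarrow\ \ka T\lambda\le\ka T\lambda'\le\ka\lambda'\text{ on }X.
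\end{equation}

(a) Define $r:=\sup_{\theta\in\E^+}\ka T(\omega\cw\theta)$, the supremum of an upward directed family of potentials. For $\lambda\in\E^+$, (\ref{sym}) yields
\[\int r\,d\lambda=\sup_\theta\int\min(\ka\omega,\ka\theta)\,dT\lambda=\ka(\omega,T\lambda);\]
for the last equality take $\theta=nT\lambda$, $n\to\infty$. Thus \emph{$\xi$ is a balayage of $\omega$ if and only if $\ka\xi=r$ n.e.}

If $\nu\in\Gamma$, then $\ka(\omega\cw\theta)\le\ka(\nu\cw\theta)$ n.e., resp.\ q.e., on $A$; in the outer case we use Lemma~\ref{Lq}(c). By (\ref{Tmon}), it follows that
\begin{equation}\label{r}r\le\ka\nu\quad\text{n.e.,\quad for every }\nu\in\Gamma.\end{equation}
In view of (\ref{neqe}), this is the asserted minimality of a balayage $\xi$.

Further, $\ka\xi\ge\ka T(\omega\cw n\theta)$ n.e., hence q.e., on $X$. So $\ka\xi\ge\min(\ka\omega,n\ka\theta)$ n.e., resp.\ q.e., on $A$. Letting $n\to\infty$, we get $\ka\xi\ge\ka\omega$ n.e., resp.\ q.e., on $A\cap\{\ka\theta>0\}$. In the inner case this inequality therefore holds $\theta$-a.e.\ for every $\theta\in\E^+_A$, and in the outer case Lemma~\ref{Lq}(c) applies. In both cases $\xi\in\Gamma$.

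Before going on, we note that for an admissible balayage $\xi$,
\begin{equation}\label{inv}
u\prec\ka\xi\ \Longrightarrow\ \int u\,dT\lambda=\int u\,d\lambda\quad\text{for all }\lambda\in\E^+.
\end{equation}
Indeed, by (M) the inequality `$\le$' holds for both $u$ and $\ka\xi-u$. For their sum there is equality, since $T^2=T$. This proves (\ref{inv}) when $\ka(\xi,\lambda)<\infty$. In general, $\int u\,dT\lambda\ge\int u\,dT(\lambda|_C)=\int_Cu\,d\lambda$ for every compact $C$ on which $\ka\xi$ is bounded, and we let $C$ increase.

In particular, if $\sigma\in\E^+$ and $\sigma\le\xi$, then $T\sigma=\sigma$ by (\ref{inv}) and (\ref{sym}). On account of (\ref{exh}), \emph{every $\alpha\in\A_c$ with $\alpha\le\xi$ is supported by $\overline A$.}

(b) The function $r$ satisfies (M), and $r\le\ka\eta$ by (\ref{r}); so $r\in\Sc$. Write $r=\ka\alpha+w$ as in Lemma~\ref{Ldec}. Then $w\prec\ka\eta$ by Lemma~\ref{Lsing}, and $w=\ka\eta'$ with $0\le\eta'\le\eta$ by Lemma~\ref{Lpart}. Thus $\xi:=\alpha+\eta'$ is a balayage of $\omega$, and $S(\alpha)\subset\overline A$. Moreover,
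\begin{equation}\label{rest}\ka\alpha\le\ka(\eta-\eta')\quad\text{n.e.}\end{equation}
Under Frostman's principle, each compact $K$ carries a measure $\gamma_K\in\E^+$ with $\ka\gamma_K=1$ n.e.\ on $K$ and $\ka\gamma_K\le1$ on $X$ (take $g=1$ in the proof of Lemma~\ref{LR}). Hence
\[\alpha(K)\le\ka(\alpha,\gamma_K)\le\ka(\eta-\eta',\gamma_K)\le(\eta-\eta')(X),\]
which gives $\xi(X)\le\eta(X)$.

(c) The existence criterion follows from (a) and (b), and the claim on $S(\xi)$ has been proved above.

For uniqueness, let $\alpha_1,\alpha_2\in\A_c$ have n.e.\ equal potentials. Subtracting their infimum, we may assume that $\inf(\alpha_1,\alpha_2)=0$. If $\sigma\in\E^+$ and $\sigma\le\alpha_1$, then Lemma~\ref{Lpart} gives $\sigma'\le\alpha_2$ with $\ka\sigma'=\ka\sigma$ n.e., hence $(\sigma+\sigma')$-a.e. Thus $\ka(\sigma',\sigma')=\ka(\sigma,\sigma')=\|\sigma\|^2$, so that $\sigma=\sigma'$, and consequently $\sigma=0$. By (\ref{exh}), $\alpha_1=0$, and likewise $\alpha_2=0$.

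Finally, let $\nu\in\Gamma\cap\A_c$, and let $\sigma\in\E^+$, $\sigma\le\xi$. Then $\ka\sigma\le\ka\nu$ n.e. With $\nu|_K\uparrow\nu$ as in (\ref{exh}), the net $\tau_K:=\sigma\cw(\nu|_K)$ is norm-bounded and has increasing potentials. Its strong and vague limit is $\sigma$, because $\ka(\tau_K,\lambda)\uparrow\int\min(\ka\sigma,\ka\nu)\,d\lambda=\ka(\sigma,\lambda)$ for all $\lambda\in\E^+$. Hence $\ka\sigma\le\lim\ka\tau_K\le\ka\nu$ everywhere. Letting $\sigma\uparrow\xi$ completes the proof.\qed

\section{Proofs of Theorem~\ref{T3} and Corollary~\ref{C}}\label{s7}

Put $P:=\{x:\ka(x,x)=\infty\}$; these are the points of capacity zero. The complement of $P$ is the union of the closed sets $N_n:=\{x:\ka(x,x)\le n\}$.

\subsection{Sufficiency of (iii)}

\begin{lemma}\label{Lpos}
Let $\ka$ be non-degenerate. For $\omega\in\A$ and compact $K$, there is $\theta\in\E^+$ with $\ka\theta\ge1$ on $K$ and $\ka(\omega,\theta)<\infty$. In particular, $\ka\omega=0$ n.e.\ only if $\omega=0$.
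\end{lemma}

\begin{proof}
For each $x$, the set $\{k_x>0\}$ carries a nonzero $\theta_x\in\E^+$ with $\ka(\omega,\theta_x)<\infty$. Then $\ka\theta_x(x)>0$, so finitely many of the open sets $\{\ka\theta_x>0\}$ cover $K$. Take a large multiple of the sum of the corresponding $\theta_x$.
\end{proof}

\begin{lemma}\label{Luni}
Under {\rm(iii)}, two admissible measures whose potentials agree n.e.\ are equal.
\end{lemma}

\begin{proof}
Now $\A_\ell=\A$. By Lemma~\ref{Lpart} with $\eta=\eps_x$,
\begin{equation}\label{ext}u\prec k_x\ \Longrightarrow\ u\text{ is a constant multiple of }k_x.\end{equation}
It follows that \emph{$k_x$ is singular for $x\in P$}. Indeed, let $0\ne\sigma\in\E^+$ and $\ka\sigma\prec k_x$. By (\ref{ext}), every $\sigma'$ with $0\le\sigma'\le\sigma$ is a multiple of $\sigma$. So $\sigma$ is a multiple of some $\eps_y$, where $y\notin P$, and $k_y$ is proportional to $k_x$. This contradicts non-degeneracy.

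Call a pair $(\beta_1,\beta_2)$ of nonzero admissible measures \emph{matched} if $\ka\beta_1=\ka\beta_2$ n.e. A \emph{refinement} of it is a matched pair $(\beta_1',\beta_2')$ with $\beta_i'\le\beta_i$. By Lemmas~\ref{Lpart} and \ref{Lpos}, any nonzero positive minorant of either member of a matched pair can be completed to a refinement.

If the lemma fails, subtracting the infimum of the two measures gives a matched pair of mutually singular measures. After finitely many refinements, we may assume that $\beta_1,\beta_2$ are carried by disjoint compact sets $K_1,K_2$, each contained in $P$ or in some $N_n$. Choose $\theta$ by Lemma~\ref{Lpos} for $\beta_1+\beta_2$ and $K_1\cup K_2$. By Lusin's theorem and two more refinements, we may also assume that $q:=\ka\theta$ has a finite continuous restriction to $K_1\cup K_2$.

Fix $x_1\in S(\beta_1)$. We claim that there is $x_2\in K_2$ such that any two open neighborhoods $V_1\ni x_1$, $V_2\ni x_2$ carry a refinement. Otherwise, by compactness, there are an open $V_1\ni x_1$ and a finite open cover $(W_j)$ of $K_2$ such that no pair $(V_1,W_j)$ carries a refinement. But $\beta_1|_{V_1}$ is matched by some $\beta_2'\le\beta_2$; one of the measures $\beta_2'|_{W_j}$ is nonzero, and it is matched by a minorant of $\beta_1|_{V_1}$. This proves the claim.

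For each $V=(V_1,V_2)$, choose such a refinement and rescale it to a matched pair $(\beta_1^V,\beta_2^V)$ with $\int q\,d\beta_i^V=1$. For $\lambda\in\E^+$, put
\[\ell_V(\lambda):=\ka(\beta_1^V,\lambda)=\ka(\beta_2^V,\lambda),\qquad h_i:=k_{x_i}/q(x_i).\]
Since $\ka\lambda/q$ is l.s.c.\ on $K_i$, we obtain, as $V_1$ and $V_2$ shrink,
\begin{equation}\label{lim}\int h_i\,d\lambda=\frac{\ka\lambda(x_i)}{q(x_i)}\le\liminf_V\ell_V(\lambda),\quad i=1,2.\end{equation}

Suppose first that one of the compact sets, say $K_1$, lies in $N_n$. Lemma~\ref{Lapp}, tested on Dirac measures, shows that each $\ka\lambda$ is a uniform limit on $N_n$ of continuous functions. Hence $\ell_V(\lambda)\to\int h_1\,d\lambda$, and (\ref{lim}) gives $h_2\le h_1$. If $K_2$ also lies in some $N_m$, then $h_1=h_2$ by symmetry. If $K_2\subset P$, then $h_2$ is singular and is majorized by a potential of finite energy, so $h_2=0$ by Lemma~\ref{Lsing}. Either conclusion contradicts non-degeneracy.

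Suppose now that $K_1\cup K_2\subset P$, so that both $h_i$ are singular. Put $g:=\max(h_1,h_2)$ and $s:=Rg$; then $s\le h_1+h_2$ and $s\in\Sc$. For compact $C$, let $\lambda_1$ and $\lambda_2$ be the restrictions of $\theta^C$ to $\{h_1\ge h_2\}$ and to its complement. By (\ref{lim}) and $\ell_V(\theta^C)\le\ell_V(\theta)=1$,
\[\int g\,d\theta^C=\int h_1\,d\lambda_1+\int h_2\,d\lambda_2\le\liminf_V\ell_V(\theta^C)\le1.\]
Applying (\ref{dual}) to the measures $\sigma_K$ that define $Rg$, we get $\int s\,d\theta\le1$.

On the other hand, $s-h_1\in\Sc$ by Lemma~\ref{Lsing}. As $h_2\le h_1+(s-h_1)$, Lemma~\ref{LRiesz} gives $h_2=u+v$ with $u,v\in\Sc$, $u\le h_1$, and $v\le s-h_1$. Since $u\prec h_2$, the function $u$ is singular, and so $u\prec h_1$. By (\ref{ext}), $u$ is a multiple of both $h_1$ and $h_2$; hence $u=0$. Thus $s\ge h_1+h_2$ and $\int s\,d\theta\ge2$, a contradiction.
\end{proof}

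Assume (iii). Dirac measures are admissible, and each $\omega\in\A=\A_\ell$ has an inner and an outer balayage, by Theorem~\ref{T2}(b) with $\eta=\omega$. Any two balayages of the same kind are admissible and have n.e.\ equal potentials, by Theorem~\ref{T2}(a). So they coincide by Lemma~\ref{Luni}, and (i) and (ii) follow.

To prove (\ref{every}), let $\eta\in\Gamma\cap\A$. By uniqueness, $\xi$ is the measure $\alpha+\eta'$ of Theorem~\ref{T2}(b). The full domination principle, applied to the measures $\alpha|_K$ in (\ref{exh}), shows that (\ref{rest}) holds everywhere. Adding $\ka\eta'$ gives $\ka\xi\le\ka\eta$ on $X$.

\subsection{Necessity of (iii)} Assume (i) or (ii); `balayage' will refer to the corresponding kind. By Remark~\ref{R}, all Dirac measures are admissible, and
\begin{equation}\label{U}\omega,\omega'\in\A,\ \ka\omega=\ka\omega'\text{ n.e.}\ \Longrightarrow\ \omega=\omega'.\end{equation}
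Hence $\ka$ is non-degenerate.

Suppose that for some $\mu,\nu\in\E^+$ and $x\in X$,
\begin{equation}\label{fail}\ka(\mu\cw\nu)(x)<\min\bigl(\ka\mu(x),\ka\nu(x)\bigr).\end{equation}
Then $x\in P$, by (\ref{min}). Write $k:=k_x$. Restricting $\mu$ and $\nu$ to a sufficiently large compact set on which $k$ is bounded, we may assume that $\ka\mu(x)$ and $\ka\nu(x)$ are finite. For $u\in\Sc$ with $u\le k$, define
\[\Phi_u(t):=\int u\,d(\mu\cw t\nu),\quad t>0.\]
By (\ref{min}) and (M), $\Phi_u$ is finite and concave. Also, $\Phi_k(1)$ is the left-hand side of (\ref{fail}). Replacing $\nu$ by $t\nu$ with a suitable $t$ close to $1$, we may therefore keep (\ref{fail}) and assume that \emph{$\Phi_k$ is differentiable at $1$}.

Put $A_1:=\{\ka\mu<\ka\nu\}$ and $A_2:=X\setminus A_1$. Let $T_i$ be the operator $T$ for $A_i$, and $\xi_i$ the balayage of $\eps_x$ to $A_i$. By Theorem~\ref{T2}(a),
\begin{equation}\label{sand}\ka\xi_i\le k\le\ka\xi_1+\ka\xi_2\quad\text{n.e.}\end{equation}
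By (\ref{min}) and (\ref{Tmon}), we have $T_1(\mu\cw t\nu)=T_1\mu$ for $t\ge1$, and $T_2(\mu\cw t\nu)=T_2(t\nu)$ for $t\le1$. So (\ref{inv}) gives
\begin{equation}\label{Phi}
\begin{aligned}
u\prec\ka\xi_1&\ \Longrightarrow\ \Phi_u(t)=\int u\,d\mu\quad\text{for }t\ge1,\\
u\prec\ka\xi_2&\ \Longrightarrow\ \Phi_u(t)=t\int u\,d\nu\quad\text{for }t\le1.
\end{aligned}
\end{equation}
Taking here $u=\xi_i(\{x\})\,k$ and $t=1$, and comparing with (\ref{fail}), we find that
\begin{equation}\label{atom}\xi_1(\{x\})=\xi_2(\{x\})=0.\end{equation}

Write $k=\ka\alpha+w$ and $\ka\xi_i=\ka\alpha_i+w_i$ as in Lemma~\ref{Ldec}. By (\ref{sand}) and Lemma~\ref{Lsing}, $w_i\prec w\prec w_1+w_2$. Thus $w_0:=w_1+w_2-w$ belongs to $\Sc$. As $w_1-w_0=w-w_2$ and $w_2-w_0=w-w_1$, we have $w_0\prec w_i$ for both $i$. Consequently $w_0\prec\ka\xi_i$ and $w_0\prec k$.

We claim that $w_0=0$. The concave functions $\Phi_{w_0}$ and $\Phi_{k-w_0}$ add up to $\Phi_k$, so both are differentiable at $1$. In view of (\ref{Phi}), this forces $\int w_0\,d\nu=0$. Let $w_0=\sup\ka\sigma_K$ as in Lemma~\ref{LR}. Then $\|\sigma_K\cw\nu\|^2\le\ka(\sigma_K,\nu)=0$. By (\ref{min}), $\ka\sigma_K=0$ q.e.\ on $\{\ka\nu>0\}\supset A_1$, and hence $T_1\sigma_K=0$. Now (\ref{inv}) and (\ref{sym}) give, for all $\lambda\in\E^+$,
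\[\int w_0\,d\lambda=\int w_0\,dT_1\lambda=\sup_K\ka(T_1\sigma_K,\lambda)=0,\]
which proves the claim.

Thus $w=w_1+w_2$, that is, $\ka(\xi_1+\xi_2+\alpha)=\ka(\eps_x+\alpha_1+\alpha_2)$ n.e. By (\ref{U}),
\[\xi_1+\xi_2+\alpha=\eps_x+\alpha_1+\alpha_2.\]
But the left-hand side has no mass at $x$, by (\ref{atom}) and $x\in P$. This contradiction establishes the lower envelope principle, and with it Theorem~\ref{T3}.\qed

\subsection{Proof of Corollary~\ref{C}} By density, a signed measure that vanishes on $C_0^\circ$ is zero. If $\eps_x\notin\A$, then by Remark~\ref{R}, $k_x=\infty$ n.e.\ on $\{\ka\theta>0\}$ for some nonzero $\theta\in\E^+$. Choose $\ka\lambda\in C_0^\circ$ with $\int\ka\lambda\,d\theta\ne0$. Then $|\lambda|$ charges $\{\ka\theta>0\}$, so $\ka|\lambda|(x)=\infty$, which is impossible. Next, if $ak_x=bk_y$ n.e., then $a\eps_x-b\eps_y$ vanishes on $C_0^\circ$. Hence $\ka$ is non-degenerate.

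For $\omega\in\A$, the seminorm $g\mapsto\inf\{\ka(\omega,\theta):\theta\in\E^+,\ |g|\le\ka\theta\text{ on }X\}$ is finite and continuous on $C_0$, by Lemma~\ref{Lpos}. So for $g\in C_0$ and $\delta>0$, there are $\ka\lambda\in C_0^\circ$ and $\theta\in\E^+$ with
\begin{equation}\label{den}|g-\ka\lambda|\le\ka\theta\text{ on }X,\qquad\ka(\omega,\theta)<\delta.\end{equation}

Let $\mu,\nu\in\E^+$ and $\sigma:=\mu\cw\nu$. Apply (\ref{den}) with $\omega=\eps_x$ and $0\le g\le\min(\ka\mu,\ka\nu)$. Then $\ka\lambda^+\le\ka(\lambda^-+\sigma+\theta)$ n.e., hence everywhere, and so $g(x)\le\ka\sigma(x)+2\delta$. As $g$ and $\delta$ are arbitrary, $\min(\ka\mu(x),\ka\nu(x))\le\ka\sigma(x)$. This proves (iii).

Finally, let $\xi$ be a balayage of an admissible measure to $A$. Apply (\ref{den}) with $\omega=\xi$ and with $g\ge0$ vanishing on $A$. Then $\ka\lambda^+\le\ka(\lambda^-+\theta)$ on $A$. Let $\beta$ be the restriction of $\xi$ to a compact set on which $\ka|\lambda|$ is bounded. By (\ref{Tmon}) and (\ref{inv}), $\ka(\beta,\lambda^+)\le\ka(\beta,\lambda^-+\theta)$, whence $\beta(g)\le2\delta$. Since $\ka|\lambda|$ is finite everywhere, these $\beta$ increase to $\xi$. Thus $\xi(g)=0$, and $S(\xi)\subset\overline A$.\qed

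\section{Examples}\label{s8}

Both kernels below are continuous as maps into $[0,\infty]$, finite off the diagonal, non-degenerate, and perfect. Both satisfy the full domination principle and Frostman's maximum principle. These properties are verified at the end of the section. Here $\mathbb N=\{1,2,\dots\}$.

\begin{example}[Failure of existence]\label{E1}
Let $X:=\mathbb Z$ with the discrete topology. Put $\ka(i,j):=\min(|i|,|j|)$ if $ij>0$, and $\ka(i,j):=0$ if $ij<0$. Put $\ka(i,0)=\ka(0,i):=|i|/2$ for $i\ne0$, and $\ka(0,0):=\infty$. Then \emph{$\eps_0$ has no inner or outer balayage to the closed set $\mathbb N$.}

Indeed, Definition~\ref{Dbal} with $\lambda=\eps_{\pm i}$ would give $\ka\xi(i)=i/2$ and $\ka\xi(-i)=0$ for $i\in\mathbb N$. By the latter, $\xi$ is carried by $\mathbb N$, and so $\xi(X)=\ka\xi(1)=1/2$. Dominated convergence then yields $\ka\xi(i)/i\to0$, a contradiction.

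Nor does $\Gamma$ contain a measure of minimal potential. Comparison with $\eps_0$ and with the counting measure on $\mathbb N$ shows that it would satisfy the same two equations.
\end{example}

\begin{example}[Failure of uniqueness]\label{E2}
Let $X:=\mathbb N\cup\{\infty\}$ be the one-point compactification. Put $\ka(i,i):=i+b_i$ for $i\in\mathbb N$, where $b_i:=2^i(i-2)+2\ge0$, and $\ka(i,j):=\min(i,j)$ in all other cases. Here $X$ is compact, and every nonempty open set has positive capacity. For $m:=\sum_{j\in\mathbb N}2^{-j}\eps_j$,
\[\ka m(i)=2-2^{1-i}+2^{-i}b_i=i=\ka\eps_\infty(i),\quad i\in\mathbb N.\]
So \emph{both $m$ and $\eps_\infty$ are inner and outer balayages of $\eps_\infty$ to $X$.}
\end{example}

We now verify the stated properties. Let $p$ be the point $0$, resp.\ $\infty$, and put $b_i:=0$ in Example~\ref{E1}. A measure $\lambda$ of finite energy has no mass at $p$. With $\lambda_i:=\lambda(\{i\})$, its energy is
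\[\sum_{l\ge1}\Bigl(\sum_{i\ge l}\lambda_i\Bigr)^2+\sum_{i\ge1}b_i\lambda_i^2,\]
plus, in Example~\ref{E1}, the analogous sum for $-\mathbb N$. This gives the energy principle. For a strong Cauchy sequence in $\E^+$, the sequences of tail sums converge in $\ell^2$ to the tail sums of a positive measure on $\mathbb N$. The atoms and the total masses then converge, so the convergence is vague; it is strong by Fatou's lemma. Thus $\ka$ is perfect. It is non-degenerate by the energy principle and because $k_p$ is the only unbounded function on $X\setminus\{p\}$ among the $k_x$.

For the maximum principles, let $\mu\in\E^+$, $\nu\in\M^+$, $a\ge0$, and $\ka\mu\le\ka\nu+a$ $\mu$-a.e. We first extend this inequality to $\mathbb N$. We may assume that $\mu$ has finite support, and that $\nu(\mathbb N)<\infty$, since otherwise $\ka\nu=\infty$ on $\mathbb N$. Put $\lambda:=\nu-\mu$, $v(0):=a$, and $v(i):=a+\ka\lambda(i)-b_i\lambda_i$ for $i\in\mathbb N$. Then
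\[2v(i)-v(i-1)-v(i+1)=\lambda_i,\]
and $v$ is eventually nondecreasing, so it attains its minimum. If this were negative, then at the first point $i$ where it is attained we would have $\lambda_i<0$. Then $\mu(\{i\})>0$ and $a+\ka\lambda(i)<0$, contrary to the hypothesis. Hence $v\ge0$, which gives the inequality at the points of $\mathbb N$ not charged by $\mu$. The set $-\mathbb N$ is treated alike.

The inequality at $p$ follows from $v\ge0$ as $i\to\infty$. Indeed, for $\tau\in\M^+$ the value $\ka\tau(p)$ is the limit of $\frac12(\ka\tau(i)+\ka\tau(-i))$ in Example~\ref{E1}, and of $\ka\tau(i)-b_i\tau(\{i\})$ in Example~\ref{E2}.

\section{Comments}

\begin{itemize}
\item[1.] For the Newtonian and Riesz kernels, balayage of general measures to arbitrary sets is known \cite{Ca,Z0}, and so is outer balayage on balayage spaces \cite{BH}. The contribution of Theorems~\ref{T1}, \ref{T2}, and \ref{T3} concerns general function kernels, with no continuity, countability, or decay assumptions.
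\item[2.] Section~\ref{s5} adapts known ideas. The order $\prec$ and the use of reduced functions to prove the Riesz decomposition property come from Mokobodzki's cones of potentials and from the theory of $H$-cones \cite{BBC}. Lemma~\ref{Ldec} is modeled on Parreau's splitting into quasi-bounded and singular parts; see \cite{AL}. Unicity, non-degeneracy, and lower envelope principles for continuous kernels were studied by Kishi \cite{K1,K2}. An early study of balayage to arbitrary sets for function kernels is due to Ogawa \cite{O}.
\item[3.] Theorem~\ref{T3} characterizes existence \emph{together with} uniqueness. For the mere existence of a balayage outside $\A_c$, we give only the sufficient condition of Theorem~\ref{T2}(b). By Example~\ref{E1}, some condition is needed.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AL} M.~Arsove and H.~Leutwiler, Quasi-bounded and singular functions, \emph{Trans. Amer. Math. Soc.} \textbf{189} (1974), 275--302.
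\bibitem{BH} J.~Bliedtner and W.~Hansen, \emph{Potential Theory. An Analytic and Probabilistic Approach to Balayage}, Springer, Berlin, 1986.
\bibitem{BBC} N.~Boboc, Gh.~Bucur, and A.~Cornea, $H$-cones and potential theory, \emph{Ann. Inst. Fourier} \textbf{25} (1975), no.~3--4, 71--108.
\bibitem{Ca} H.~Cartan, Th\'eorie g\'en\'erale du balayage en potentiel newtonien, \emph{Ann. Univ. Grenoble} \textbf{22} (1946), 221--280.
\bibitem{F1} B.~Fuglede, On the theory of potentials in locally compact spaces, \emph{Acta Math.} \textbf{103} (1960), 139--215.
\bibitem{F2} B.~Fuglede, Symmetric function kernels and sweeping of measures, \emph{Anal. Math.} \textbf{42} (2016), 225--259.
\bibitem{K1} M.~Kishi, Unicity principles in the potential theory, \emph{Osaka Math. J.} \textbf{13} (1961), 41--74.
\bibitem{K2} M.~Kishi, A remark on a lower envelope principle, \emph{Ann. Inst. Fourier} \textbf{14} (1964), no.~2, 473--484.
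\bibitem{O} S.~Ogawa, Sur le balayage pour des ensembles quelconques et la balayabilit\'e, \emph{Osaka J. Math.} \textbf{2} (1965), 217--246; correction, \textbf{3} (1966), 183.
\bibitem{Z0} N.~Zorii, A theory of inner Riesz balayage and its applications, \emph{Bull. Pol. Acad. Sci. Math.} \textbf{68} (2020), 41--67.
\bibitem{Z1} N.~Zorii, Balayage of measures on a locally compact space, \emph{Anal. Math.} \textbf{48} (2022), 249--277; arXiv:2010.07199.
\bibitem{Z2} N.~Zorii, On the theory of balayage on locally compact spaces, arXiv:2108.13224.
\bibitem{Z3} N.~Zorii, General theory of balayage on locally compact spaces. Applications to weighted minimum energy problems, arXiv:2401.11043.
\bibitem{Z4} N.~Zorii, Balayage of Radon measures of infinite energy on locally compact spaces, arXiv:2406.18161.
\bibitem{Z5} N.~Zorii, Integral representation of balayage on locally compact spaces and its application, arXiv:2407.13440.
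\end{thebibliography}

\end{document}
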